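# A proof of the Kochar–Korwar conjecture on spacings of heterogeneous exponential samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochar and Korwar conjectured in 1996 that the successive normalized spacings of independent exponential random variables with arbitrary rates increase in the hazard rate order. For arbitrary rates, the full conjecture was known only for samples of size at most four. We prove it for all sample sizes, in a stronger form. We also prove the conjecture of Wen, Lu and Hu that the unnormalized spacings increase in the likelihood ratio order, together with the companion comparisons between sample sizes.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent exponential random variables with rates $\lambda_1,\dots,\lambda_n>0$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and largest of these rates. With $X_{0:n}=0$, the spacings and normalized spacings of the order statistics are
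$$D_{k,n}=X_{k:n}-X_{k-1:n},\qquad D^*_{k,n}=(n-k+1)D_{k,n},\qquad 1\le k\le n.$$
We write $X\le_{\rm hr}Y$ if the hazard rate of $X$ is everywhere at least that of $Y$. We write $X\le_{\rm lr}Y$ if the density of $Y$ divided by that of $X$ is increasing. "Increasing" and "decreasing" are meant in the weak sense.

### Previous results

For equal rates the normalized spacings are i.i.d. For arbitrary rates, Pledger and Proschan [7] showed that they increase in the usual stochastic order. Kochar and Korwar [6] conjectured that
$$D^*_{1,n}\le_{\rm hr}D^*_{2,n}\le_{\rm hr}\dots\le_{\rm hr}D^*_{n,n}.$$
They proved the first inequality for all $n$, and the whole chain for $n=3$. Khaledi and Kochar [5] proved the conjecture when all rates but one are equal. Torrado, Lillo and Wiper [8] proved it for $n=4$ and obtained partial results for larger $n$.

Wen, Lu and Hu [9] proved $D_{k,n}\le_{\rm lr}D_{k+1,n}$, and related comparisons between sample sizes $n$ and $n+1$, when the rates take at most two values. They conjectured the extension to arbitrary rates. Hu, Lu and Wen [4] proved several cases involving the first and last spacings, some under restrictions on the rates.

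To our knowledge both conjectures have remained open.

### New results

Let $h_{k,n}$ and $g_{k,n}$ be the hazard rate and density of $D_{k,n}$.

**Theorem 1.** *For all rates, $1\le k<n$ and $t\ge0$,*
$$\frac{h_{k+1,n}(t)}{n-k}\le\frac{h_{k,n}(t)}{n-k+1}.$$
*Consequently $D^*_{k,n}\le_{\rm hr}D^*_{k+1,n}$, so the Kochar–Korwar conjecture holds.*

**Theorem 2.** *For all rates and $1\le k<n$, the function $e^{-\lambda_{\min}t}g_{k+1,n}(t)/g_{k,n}(t)$ is increasing. In particular, $D_{k,n}\le_{\rm lr}D_{k+1,n}$.*

**Theorem 3.** *Add an independent exponential variable of rate $\lambda_0>0$ to the sample, and let $D_{k,n+1}$ denote the new spacings. Let $1\le k\le n$.*

* *(a) If $\lambda_0\le\lambda_{\min}$, then $D_{k,n}\le_{\rm lr}D_{k+1,n+1}$.*
* *(b) If $\lambda_0\ge\lambda_{\max}-\lambda_{\min}$, then $D_{k,n+1}\le_{\rm lr}D_{k,n}$.*
* *(c) If $\lambda_0\ge\lambda_{\max}$, then $D^*_{k,n+1}\le_{\rm hr}D^*_{k,n}$.*

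Theorems 1 and 2 are tight for equal rates. Section 6 shows that they cannot be merged into a likelihood ratio ordering of the normalized spacings.

### Method

We adapt the strategy that Yu [11] used to prove a star ordering between heterogeneous and homogeneous order statistics. He conditions on one failure to obtain a mixture over smaller samples. He then inserts an auxiliary distribution that can be compared with each of the two target distributions, and transfers the comparison by a single-crossing argument.

We condition on the failure that begins a spacing. This writes the hazard rate as an average, over the failure time $u$, of a function that need not be monotone in $u$. An auxiliary sampling law gives a monotone function lying between the functions for two consecutive spacings. A single crossing of the two mixing densities then finishes the proof.

To verify the required inequalities, we use the link between stable polynomials and negative dependence [2, 3], and an argument of Yu [10] on conditional Poisson sampling. We prove everything we need.

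## 2. A mixture representation

For a vector $\phi$ and a set $A$, write $\phi(A)=\sum_{l\in A}\phi_l$ and $\phi^A=\prod_{l\in A}\phi_l$. Let $[n]=\{1,\dots,n\}$.

We regard the $X_l$ as component lifetimes and index spacings by the number $m=n-k+1$ of survivors. Put $T_m=D_{n-m+1,n}$. Let $\mathcal S_m$ be the set of survivors after $n-m$ failures, and let $A_m=\lambda(\mathcal S_m)$. By lack of memory, $T_m$ given $\mathcal S_m$ is exponential with rate $A_m$. For $\varepsilon\in\{0,1\}$ define
$$H_m^\varepsilon(t)=\frac{\mathbb E[A_m^{1+\varepsilon}e^{-tA_m}]}{\mathbb E[A_m^{\varepsilon}e^{-tA_m}]}.$$
Then $H_m^0$ is the hazard rate of $T_m$, and $-H^1_m$ is the logarithmic derivative of its density. Each $H_m^\varepsilon$ is decreasing in $t$, because its derivative is minus a variance. Also $H_n^\varepsilon=\lambda([n])$.

### Weights

Fix $t\ge0$. For $u>0$ put
$$c_l=\frac{\lambda_l}{e^{\lambda_lu}-1},\qquad w_l=\frac{e^{-\lambda_lt}}{e^{\lambda_lu}-1},\qquad b_l=\lambda_lw_l=c_le^{-\lambda_lt},$$
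$$d_l=\frac{c_l}{w_l}=\lambda_le^{\lambda_lt},\qquad f_l=\frac{\lambda_l}{1-e^{-\lambda_lu}}=\lambda_l+c_l.$$
On $(0,\infty)$, the function $x/(e^x-1)$ decreases from $1$ and $x/(1-e^{-x})$ increases from $1$. Hence
$$c_l,b_l,w_l\text{ decrease with }\lambda_l;\qquad d_l,f_l\text{ increase with }\lambda_l;\qquad c_l\le 1/u\le f_l.\tag{1}$$

### Configurations

Let $V$ be a finite set of components. A *configuration* of type $\alpha=(p,q,r)$ is a triple $(I,J,R)$ of disjoint subsets of $V$ with sizes $p,q,r$. Its weight is $c^Ib^Jw^R$. Put
$$S=J\cup R,\qquad O=I\cup J\cup R.$$
Let $N(\alpha)=N_V(\alpha)$ be the total weight of configurations of type $\alpha$, so that
$$P(x,y,z):=\prod_{l\in V}(1+c_lx+b_ly+w_lz)=\sum_{p,q,r}N(p,q,r)x^py^qz^r.$$
We have $N(\alpha)>0$ if $\alpha\ge0$ and $|\alpha|:=p+q+r\le|V|$, and $N(\alpha)=0$ for all other $\alpha\in\mathbb Z^3$. When $N(\alpha)>0$, normalizing the weights gives a probability measure $\mathbb P_\alpha$. The law of the $m$-set $S$ is proportional to
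$$\lambda(S)^\varepsilon w^S\ \text{ under }\mathbb P_{(0,\varepsilon,m-\varepsilon)},\qquad c(V\setminus S)\,\lambda(S)^\varepsilon w^S\ \text{ under }\mathbb P_{(1,\varepsilon,m-\varepsilon)}.\tag{2}$$

Each of $c_l,b_l,w_l$ has logarithmic derivative $-f_l$ in $u$. With $F(\alpha)=\mathbb E_\alpha f(O)$, it follows that
$$\partial_u\log N(\alpha)=-F(\alpha),\qquad \partial_u\mathbb E_\alpha\lambda(S)=-\operatorname{Cov}_\alpha(\lambda(S),f(O)).\tag{3}$$

### Conditioning on a failure

Take $V=[n]$, $1\le m<n$ and $B(u)=\prod_{l=1}^n(1-e^{-\lambda_lu})$. Condition on the time $u$ and the index $i$ of the $(n-m)$th failure. For an $m$-set $S$ this gives
$$\mathbb P(\mathcal S_m=S)=\int_0^\infty\sum_{i\notin S}\lambda_ie^{-\lambda_iu}e^{-\lambda(S)u}\prod_{l\notin S\cup\{i\}}(1-e^{-\lambda_lu})\,du.$$
Therefore $\mathbb P(\mathcal S_m=S)e^{-t\lambda(S)}=\int_0^\infty B(u)\,c(V\setminus S)\,w^S\,du$. By (2),
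$$H_m^\varepsilon(t)=\int_0^\infty a_m^\varepsilon(u)\,\nu_m^\varepsilon(u)\,du,\qquad a_m^\varepsilon(u):=\mathbb E_{(1,\varepsilon,m-\varepsilon)}\lambda(S),\tag{4}$$
where $\nu_m^\varepsilon$ is the probability density proportional to $B(u)N(1,\varepsilon,m-\varepsilon)$.

We compare such integrals through an intermediate function.

**Lemma 4.** *Let $\nu,\tilde\nu$ be positive continuous probability densities on $(0,\infty)$ with $\tilde\nu/\nu$ increasing. Let $\tilde a\le\beta\le a$ be bounded measurable functions with $\beta$ decreasing. Then $\int\tilde a\tilde\nu\le\int a\nu$.*

*Proof.* Choose $u_0$ with $\tilde\nu(u_0)=\nu(u_0)$. Then $(\beta-\beta(u_0))(\tilde\nu-\nu)\le0$ everywhere. Hence $\int\tilde a\tilde\nu\le\int\beta\tilde\nu\le\int\beta\nu\le\int a\nu$. ∎

Our intermediate function comes from dropping the factor $c(V\setminus S)$ in (2):
$$\beta_m^\varepsilon(u):=\mathbb E_{(0,\varepsilon,m-\varepsilon)}\lambda(S),\qquad V=[n],\quad 1\le m\le n.$$

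## 3. Negative dependence

In this section $V$ is arbitrary, and $e,e'$ range over the unit vectors $e_1,e_2,e_3$ of $\mathbb Z^3$.

**Lemma 5.** *For every $\alpha\in\mathbb Z^3$,*
$$N(\alpha+e+e')N(\alpha)\le N(\alpha+e)N(\alpha+e'),\tag{5}$$
*where $e=e'$ is allowed. For $e\in\{e_1,e_2\}$ we also have*
$$N(\alpha+e-e_3)N(\alpha+e_3)\le N(\alpha+e)N(\alpha).\tag{6}$$

*Proof.* Let $\mathbb H$ be the open upper half-plane. Call a polynomial *stable* if it has no zero in $\mathbb H^3$. The polynomial $P$ is stable, since each factor has positive imaginary part there.

If $Q$ is stable, factoring it in one variable shows that $\operatorname{Im}(\partial_eQ/Q)\le0$ on $\mathbb H^3$. By the open mapping theorem, $\partial_eQ/Q$ then vanishes either nowhere on $\mathbb H^3$ or identically. So every nonzero derivative of $P$ is stable.

To prove (5), assume $N(\alpha)>0$, since otherwise it is trivial. Let $Q=\partial^\alpha P$, so $Q(0)>0$. The function $\Phi=\partial_eQ/Q$ is analytic near $0$ and has real Taylor coefficients. By continuity, $\operatorname{Im}\Phi(\mathrm i\delta e')\le0$ for small $\delta>0$. Hence $\partial_{e'}\Phi(0)\le0$, that is,
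$$Q(0)\,\partial_e\partial_{e'}Q(0)\le\partial_eQ(0)\,\partial_{e'}Q(0).$$
Now use $\partial^\gamma P(0)=\gamma!\,N(\gamma)$. For $e\ne e'$ we get (5). For $e=e'=e_j$ we get (5) with an extra factor $(\alpha_j+2)/(\alpha_j+1)>1$ on the left, which is stronger.

This argument used only positivity of the weights. It therefore applies to the coefficients $\tilde N$ built from $(c_l/w_l,\ b_l/w_l,\ 1/w_l)$, which satisfy
$$w^V\tilde N(p,q,s)=N(p,q,|V|-p-q-s).$$
For $\alpha=(p,q,r)$, inequality (5) for $\tilde N$ at $(p,q,|V|-|\alpha|-1)$, with $e'=e_3$, is (6). ∎

**Lemma 6.** *Suppose $N(\alpha)>0$.*

*(a) If $|\alpha|<|V|$, then $\mathbb P_\alpha(l\in O)\le\mathbb P_{\alpha+e}(l\in O)$ for all $l\in V$. Consequently, for every $\phi\in\mathbb R^V$,*
$$\min_V\phi\le\mathbb E_{\alpha+e}\phi(O)-\mathbb E_\alpha\phi(O)\le\max_V\phi.\tag{7}$$

*(b) If $(\phi_l-\phi_j)(\psi_l-\psi_j)\ge0$ for all $l,j\in V$, then $\operatorname{Cov}_\alpha(\phi(O),\psi(O))\ge0$.*

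*Proof.* (a) If $|\alpha|+1=|V|$, then $\mathbb P_{\alpha+e}(l\in O)=1$. Otherwise put $M=N_{V\setminus\{l\}}$. The odds of $l\in O$ under $\mathbb P_\alpha$ are
$$\frac{c_lM(\alpha-e_1)+b_lM(\alpha-e_2)+w_lM(\alpha-e_3)}{M(\alpha)}.$$
By (5) at $\alpha-e'$, each ratio $M(\alpha-e')/M(\alpha)$ increases when $\alpha$ is replaced by $\alpha+e$. Thus the increments of the inclusion probabilities are nonnegative. They sum to $1$, which gives (7).

(b) We may assume $|\alpha|<|V|$, since otherwise $O=V$. Given $l\notin O$, the configuration on $V\setminus\{l\}$ has law $\mathbb P_\alpha$ for that ground set. Given that $l$ lies in $I$, $J$ or $R$, it has law $\mathbb P_{\alpha-e}$ for the corresponding $e$. By (a), $\operatorname{Cov}_\alpha(\mathbf 1_{l\in O},\mathbf 1_{j\in O})\le0$ for $j\ne l$. Since $|O|$ is constant,
$$\operatorname{Cov}_\alpha(\phi(O),\psi(O))=-\sum_{l<j}\operatorname{Cov}_\alpha(\mathbf 1_{l\in O},\mathbf 1_{j\in O})(\phi_l-\phi_j)(\psi_l-\psi_j)\ge0.\qquad∎$$

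The next lemma uses the monotonicity in (1).

**Lemma 7.** *For $0\le r\le|V|$ and any number $b_0\ge\max_Vb$,*
$$N(1,0,r-1)N(0,1,r)\le N(1,1,r-1)N(0,0,r),\tag{8}$$
$$N(1,0,r)N(0,1,r)\le\big[N(1,1,r)+b_0N(1,0,r)\big]N(0,0,r).\tag{9}$$

*Proof.* Put $Z=N(0,0,r)$, $\mathbb E=\mathbb E_{(0,0,r)}$ and $K=V\setminus O$. Then
$$N(0,1,r)=Z\,\mathbb Eb(K),\quad N(1,0,r-1)=Z\,\mathbb Ed(O),\quad N(1,1,r-1)=Z\,\mathbb E[d(O)b(K)].$$
We have $b(K)=b(V)-b(O)$, and both $d$ and $-b$ increase with the rate. Lemma 6(b) gives (8).

Next, $N(1,0,r)=Z\,\mathbb Ec(K)$, and
$$N(1,1,r)+b_0N(1,0,r)=Z\,\mathbb E\sum_{i\in K}c_i\big(b(K)-b_i+b_0\big)\ge Z\,\mathbb E[c(K)b(K)].$$
Lemma 6(b), applied to $-c$ and $-b$, gives (9). ∎

**Lemma 8.** *Let $V=[n]$, $\lambda_1\le\dots\le\lambda_n$ and $2\le m\le n$. Draw $O$ from $\mathbb P_{(0,0,m)}$, and then draw a uniform ordered pair $(\xi,\eta)$ of distinct elements of $O$. Then $\operatorname{Cov}(\phi_\xi,\psi_\eta)\le0$ for all increasing sequences $\phi,\psi$.*

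*Proof.* Fix $1\le p<j\le n$. For $1\le r\le n-1$, consider $\mathbb P_{(0,0,r)}$ on the ground set $[n]\setminus\{j\}$. Let $Z_r$ be its normalizing constant and $\pi_l(r)$ its inclusion probabilities. Put $\theta_r=r^{-1}\sum_{l\le p}\pi_l(r)$.

Following [10], we first show that $\theta_r$ decreases in $r$. Take $l\le p<l'$ with $l'\ne j$, and let $\sigma_s=N_{[n]\setminus\{j,l,l'\}}(0,0,s)$. Then $\pi_l(r)=w_l(\sigma_{r-1}+w_{l'}\sigma_{r-2})/Z_r$, and symmetrically for $l'$. For $r\le n-2$, (1) and (5) give
$$\pi_l(r)\pi_{l'}(r+1)-\pi_l(r+1)\pi_{l'}(r)=\frac{w_lw_{l'}(w_l-w_{l'})(\sigma_{r-1}^2-\sigma_r\sigma_{r-2})}{Z_rZ_{r+1}}\ge0.$$
Summing over $l$ and $l'$ yields $\theta_r(1-\theta_{r+1})\ge\theta_{r+1}(1-\theta_r)$, so $\theta_r\ge\theta_{r+1}$.

Now $\mathbb P(\xi\le p\mid\eta=j)=\theta_{m-1}$. On the other hand,
$$\mathbb P(\xi\le p\mid j\in O)=\tfrac{m-1}{m}\theta_{m-1},\qquad \mathbb P(\xi\le p\mid j\notin O)=\theta_m,$$
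where the second case occurs only if $m<n$. Both values are at most $\theta_{m-1}$. Hence $\mathbb P(\xi\le p\mid\eta=j)\ge\mathbb P(\xi\le p)$ for every $j>p$.

Averaging over $j>q$ gives $\operatorname{Cov}(\mathbf 1_{\xi>p},\mathbf 1_{\eta>q})\le0$ whenever $p\le q$. Since $(\xi,\eta)$ is exchangeable, this holds for all $p,q$. Every increasing sequence is a constant plus a nonnegative combination of such indicators, so the lemma follows. ∎

## 4. Proofs of Theorems 1 and 2

**Proposition 9.** *Let $\varepsilon\in\{0,1\}$.*

1. *$\beta_m^\varepsilon$ is decreasing in $u$, for $1\le m\le n$.*
2. *$\beta_m^\varepsilon\le a_m^\varepsilon$, for $1\le m<n$.*
3. *$a_{m-1}^0/(m-1)\le\beta_m^0/m$, for $2\le m\le n$.*
4. *$a_{m-1}^1+\lambda_{\min}\le\beta_m^1$, for $2\le m\le n$.*
5. *$\nu_{m-1}^\varepsilon/\nu_m^\varepsilon$ is increasing in $u$, for $2\le m<n$.*

*Proof.* **Part 1.** Under $\mathbb P_{(0,\varepsilon,m-\varepsilon)}$ we have $S=O$. Apply (3), and then Lemma 6(b) to $\lambda$ and $f$.

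**Part 2.** With $\mathbb E=\mathbb E_{(0,\varepsilon,m-\varepsilon)}$, formula (2) gives
$$a_m^\varepsilon=\frac{\mathbb E[\lambda(S)\,c([n]\setminus S)]}{\mathbb E\,c([n]\setminus S)}.$$
This is at least $\mathbb E\lambda(S)$, by Lemma 6(b) applied to $\lambda$ and $-c$.

**Part 3.** Label the rates in increasing order. A configuration of type $(1,0,m-1)$ is an $m$-set $O$ with a marked element $i$. Its weight is $d_iw^O$, and $S=O\setminus\{i\}$. By Lemma 8,
$$\frac{a_{m-1}^0}{m-1}=\frac{\mathbb E[d_\xi\lambda_\eta]}{\mathbb Ed_\xi}\le\mathbb E\lambda_\eta=\frac{\beta_m^0}{m}.$$

**Part 4.** We claim that, for each $l\in[n]$,
$$\mathbb P_{(1,1,m-2)}(l\in S)\le\mathbb P_{(0,1,m-1)}(l\in S).\tag{10}$$
If $m=n$, the right side is $1$. Otherwise let $M=N_{[n]\setminus\{l\}}$. The odds of the two events are, respectively,
$$\frac{b_lM(1,0,m-2)+w_lM(1,1,m-3)}{M(1,1,m-2)+c_lM(0,1,m-2)}\quad\text{and}\quad\frac{b_lM(0,0,m-1)+w_lM(0,1,m-2)}{M(0,1,m-1)}.$$
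Deleting the term containing $c_l$ only increases the first fraction. By (8) with $r=m-1$, and by (6) with $\alpha=(0,1,m-2)$ and $e=e_1$,
$$\frac{M(1,0,m-2)}{M(1,1,m-2)}\le\frac{M(0,0,m-1)}{M(0,1,m-1)},\qquad\frac{M(1,1,m-3)}{M(1,1,m-2)}\le\frac{M(0,1,m-2)}{M(0,1,m-1)}.$$
This proves (10). The differences between the two sides of (10) sum over $l$ to $m-(m-1)=1$. Multiplying them by $\lambda_l$ and summing gives $\beta_m^1-a_{m-1}^1\ge\lambda_{\min}$.

**Part 5.** Let $\alpha=(1,\varepsilon,m-1-\varepsilon)$. By (3) and (7), the logarithmic derivative of the ratio is $F(\alpha+e_3)-F(\alpha)>0$. ∎

For $t=0$ and $\varepsilon=0$, part 5 is the exponential case of the likelihood ratio ordering of order statistics due to Bapat and Kochar [1].

**Proof of Theorem 1.** Let $2\le m<n$. By Proposition 9,
$$\frac{a_{m-1}^0}{m-1}\le\frac{\beta_m^0}{m}\le\frac{a_m^0}{m},$$
the middle function is decreasing, and $\nu_{m-1}^0/\nu_m^0$ is increasing. Lemma 4 and (4) give
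$$\frac{H_{m-1}^0(t)}{m-1}\le\frac{H_m^0(t)}{m}.$$
For $m=n$ the same inequality follows by integrating part 3 against $\nu_{n-1}^0$, since $\beta_n^0=\lambda([n])=H_n^0$. As $t\ge0$ was arbitrary, this proves the first assertion.

The hazard rate of $mT_m$ at $t$ is $H_m^0(t/m)/m$. Since $H_{m-1}^0$ is decreasing,
$$\frac{H_{m-1}^0(t/(m-1))}{m-1}\le\frac{H_{m-1}^0(t/m)}{m-1}\le\frac{H_m^0(t/m)}{m}.$$
Thus $mT_m\le_{\rm hr}(m-1)T_{m-1}$, which is the second assertion. ∎

**Proof of Theorem 2.** For $2\le m<n$, apply Lemma 4 to $a_{m-1}^1+\lambda_{\min}\le\beta_m^1\le a_m^1$. For $m=n$, integrate part 4 against $\nu^1_{n-1}$. In both cases $H_m^1-H_{m-1}^1\ge\lambda_{\min}$. The left side is the logarithmic derivative of $g_{k+1,n}/g_{k,n}$ for $k=n-m+1$. ∎

## 5. Proof of Theorem 3

Label the new component $0$, and mark quantities for the enlarged sample with a hat. With $m=n-k+1$,
$$D_{k,n}=T_m,\qquad D_{k+1,n+1}=\hat T_m,\qquad D_{k,n+1}=\hat T_{m+1}.$$

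First let $m=n$. Then $A_n=\lambda([n])$ and $\hat A_{n+1}=\lambda([n])+\lambda_0$ are constants, so (b) and (c) are immediate. In (a), $\hat A_n\le\lambda([n])$ surely, so $\hat H_n^1\le H_n^1$.

From now on let $m<n$. Splitting configurations according to the role of component $0$ gives
$$\hat N(\gamma)=N(\gamma)+c_0N(\gamma-e_1)+b_0N(\gamma-e_2)+w_0N(\gamma-e_3).\tag{11}$$
Hence
$$\frac{\hat B\hat N(\gamma)}{BN(\alpha)}=(1-e^{-\lambda_0u})\frac{N(\gamma)}{N(\alpha)}+\sum_{j=1}^3\kappa_je^{-\lambda_0u}\frac{N(\gamma-e_j)}{N(\alpha)},\tag{12}$$
where $(\kappa_1,\kappa_2,\kappa_3)=(\lambda_0,\lambda_0e^{-\lambda_0t},e^{-\lambda_0t})$ does not depend on $u$. Below, $\min f$ and $\max f$ are taken over $[n]$.

### Part (a)

Take $\gamma=\alpha=(1,1,m-1)$ in (12). The first term increases in $u$. By (3) and (7), each other nonzero term has logarithmic derivative at least $-\lambda_0+\min f\ge0$. So $\hat\nu_m^1/\nu_m^1$ is increasing.

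It now suffices to show $\hat a_m^1\le\beta_m^1$, because Lemma 4 and Proposition 9 then give $\hat H_m^1\le H_m^1$. In either sample, an $m$-set $S$ satisfies
$$\lambda(S)=m\lambda_0+\sum_{l=1}^n(\lambda_l-\lambda_0)\mathbf 1_{l\in S},$$
and the coefficients $\lambda_l-\lambda_0$ are nonnegative. Put $r=m-1$. It is thus enough to prove
$$\hat{\mathbb P}_{(1,1,r)}(l\in S)\le\mathbb P_{(0,1,r)}(l\in S),\qquad l\in[n].$$

Let $V=[n]\setminus\{l\}$, $M=N_V$ and $\hat M=N_{V\cup\{0\}}$. The odds of the left event are at most the first fraction below, and the odds of the right event equal the second:
$$\frac{b_l\hat M(1,0,r)+w_l\hat M(1,1,r-1)}{\hat M(1,1,r)},\qquad\frac{b_lM(0,0,r)+w_lM(0,1,r-1)}{M(0,1,r)}.$$
Both denominators are positive because $m<n$. So we need only
$$\hat M(1,0,r)M(0,1,r)\le\hat M(1,1,r)M(0,0,r),\tag{13}$$
$$\hat M(1,1,r-1)M(0,1,r)\le\hat M(1,1,r)M(0,1,r-1).\tag{14}$$

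*Proof of (13).* As in (11),
$$\begin{aligned}\hat M(1,0,r)&=M(1,0,r)+c_0M(0,0,r)+w_0M(1,0,r-1),\\ \hat M(1,1,r)&=[M(1,1,r)+b_0M(1,0,r)]+c_0M(0,1,r)+w_0M(1,1,r-1).\end{aligned}$$
Put $\rho=M(0,1,r)/M(0,0,r)$. Each of the three terms in the second line is at least $\rho$ times the corresponding term in the first. For the first term this is (9), which applies because $\lambda_0\le\lambda_{\min}$ gives $b_0\ge\max_Vb$. For the second it is an equality, and for the third it is (8).

*Proof of (14).* For $i\in V\cup\{0\}$, put $M_i=N_{(V\cup\{0\})\setminus\{i\}}$. Then $\hat M(1,1,s)=\sum_ic_iM_i(0,1,s)$. So it suffices to show, for each $i$, that
$$\det\begin{pmatrix}M(0,1,r-1)&M(0,1,r)\\ M_i(0,1,r-1)&M_i(0,1,r)\end{pmatrix}\ge0.$$
For $i=0$ the rows coincide. For $i\in V$, put $L=N_{V\setminus\{i\}}$. The matrix factors as
$$\begin{pmatrix}1&b_i&w_i\\ 1&b_0&w_0\end{pmatrix}\begin{pmatrix}L(0,1,r-1)&L(0,1,r)\\ L(0,0,r-1)&L(0,0,r)\\ L(0,1,r-2)&L(0,1,r-1)\end{pmatrix}.$$
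The $2\times2$ minors of the first factor are $b_0-b_i$, $w_0-w_i$ and $w_iw_0(\lambda_i-\lambda_0)$, and all three are nonnegative. In the second factor, the minors on rows $\{1,2\}$ and $\{1,3\}$ are nonnegative by (5). The minor on rows $\{2,3\}$ is nonnegative by (6) with $\alpha=(0,0,r-1)$ and $e=e_2$. The Cauchy–Binet formula gives (14), and (a) follows.

### Parts (b) and (c)

In both parts $\lambda_0\ge\lambda_{\max}-\lambda_{\min}$. Take $\alpha=(1,\varepsilon,m-\varepsilon)$ and $\gamma=\alpha+e_3$ in (12). Every nonzero term decreases in $u$:

* The first term has logarithmic derivative at most $c_0-\min f\le0$, by (3), (7) and (1).
* The term $j=3$ is a constant times $e^{-\lambda_0u}$.
* A nonzero term with $j\in\{1,2\}$ has logarithmic derivative $-\lambda_0+F(\alpha)-F(\alpha-e_j+e_3)$. Compare both values of $F$ with $F(\alpha-e_j)$, using (7). This bounds the derivative by $-\lambda_0+\max f-\min f$. Since $f=\lambda+c$ increases with the rate while $c$ decreases, $\max f-\min f\le\lambda_{\max}-\lambda_{\min}\le\lambda_0$.

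Thus $\nu_m^\varepsilon/\hat\nu_{m+1}^\varepsilon$ is increasing.

For (b), condition on whether component $0$ lies outside $O$, in $J$, or in $R$. This shows that $\hat\beta_{m+1}^1$ is a convex combination of
$$\beta_{m+1}^1,\qquad\lambda_0+\beta_m^0,\qquad\lambda_0+\beta_m^1.$$
By part 4 of Proposition 9, $\beta_{m+1}^1\ge a_m^1+\lambda_{\min}$. By (7), for either value of $\varepsilon$,
$$\lambda_0+\beta_m^\varepsilon\ge\lambda_0+\beta_{m+1}^1-\lambda_{\max}\ge a_m^1+\lambda_0+\lambda_{\min}-\lambda_{\max}\ge a_m^1.$$
Together with Proposition 9 for the enlarged sample, this gives $a_m^1\le\hat\beta_{m+1}^1\le\hat a_{m+1}^1$, with a decreasing middle function. Lemma 4 yields $H_m^1\le\hat H_{m+1}^1$, which is (b).

For (c), $\hat\beta_{m+1}^0$ is a convex combination of $\beta_{m+1}^0$ and $\lambda_0+\beta_m^0$. The latter is at least $\beta_{m+1}^0$, by (7) and $\lambda_0\ge\lambda_{\max}$. Proposition 9 now gives
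$$\frac{a_m^0}{m}\le\frac{\beta_{m+1}^0}{m+1}\le\frac{\hat\beta_{m+1}^0}{m+1}\le\frac{\hat a_{m+1}^0}{m+1}.$$
By Lemma 4, $H_m^0/m\le\hat H_{m+1}^0/(m+1)$. Rescaling as in the proof of Theorem 1 gives (c). ∎

## 6. The likelihood ratio ordering cannot be normalized

**Proposition 10.** *Fix $1\le k<n$ and $C>0$, and let $\ell_k=1+\frac12+\dots+\frac1k$. If $CD_{k,n}\le_{\rm lr}D_{k+1,n}$ for all rates, then $C\le1+1/\ell_k$.*

*Proof.* Take $k$ components of rate $1$ and $s=n-k$ components of rate $\delta$, and let $\delta\downarrow0$. The total rate $A_{s+1}$ after $k-1$ failures is bounded and tends to $1$ in probability. So $H_{s+1}^1(0)\to1$.

When $j\ge1$ fast components and all slow components remain, the next failure is slow with probability $s\delta/j+O(\delta^2)$. After $k$ failures, therefore:

* $A_s=s\delta$ with probability $1-O(\delta)$;
* $A_s=1+(s-1)\delta$ with probability $s\delta\ell_k+O(\delta^2)$;
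* all other values have total probability $O(\delta^2)$.

Hence $H_s^1(0)=\mathbb EA_s^2/\mathbb EA_s\to\ell_k/(1+\ell_k)$. The assumed ordering requires $H_{s+1}^1(0)/C\ge H_s^1(0)$, and the claim follows in the limit. ∎

Normalization corresponds to $C=1+1/(n-k)$. So $D^*_{k,n}\le_{\rm lr}D^*_{k+1,n}$ fails for some rates whenever $\ell_k>n-k$, for example when $n=3$ and $k=2$. Thus the hazard rate order in Theorem 1 cannot be replaced by the likelihood ratio order. Since $\ell_k\to\infty$, there is also no constant $C>1$ for which $CD_{k,n}\le_{\rm lr}D_{k+1,n}$ always holds, even with $n-k$ fixed.
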